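# Change estimation below the grid resolution for a stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a stochastic heat equation on $(0,1)^d$, $d\ge2$, whose diffusivity takes one unknown value on an unknown set and another on its complement. The solution is observed through local measurements on a grid of mesh $\delta$. Tiepner and Trottner estimate the set by a union of grid cells, at a rate no better than $\delta$ unless the set is aligned with the grid. We show that the same data locate the interface inside the cells. Lipschitz interfaces of approximation order $\beta\ge1$ are estimated at rate $\delta^\beta$ if $\beta\le2$, and at rate $\delta^{\beta(d+3)/(2\beta+d-1)}$ if $\beta\ge2$. Convex bodies are estimated at rate $\delta^2$. Lower bounds in the SPDE model show that these rates are minimax for convex bodies and for Hölder graphs with $\beta\ge2$, and minimax up to logarithms for $1\le\beta<2$. The two diffusivities satisfy a central limit theorem at rate $\delta^{d/2+1}$ without any grid alignment.

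## 1 Introduction

Heat conduction in a randomly forced medium made of two materials can be modelled by

$$dX(t)=\nabla\cdot\vartheta\nabla X(t)\,dt+dW(t),\qquad \vartheta=\vartheta_-+(\vartheta_+-\vartheta_-)\mathbf 1_D, \tag{1.1}$$

on $\Lambda=(0,1)^d$, where $\dot W$ is space-time white noise. We want to recover the change domain $D$ and the values $\vartheta_\pm$ from local measurements in the sense of Altmeyer and Reiß [1]. These are spatial averages of $X$ over the cells of a $\delta$-grid, observed on a fixed time interval, and we let $\delta\to0$.

For $d=1$, Reiß, Strauch and Trottner [15] estimate the change point at rate $\delta$. The closest earlier work is that of Tiepner and Trottner [17] for $d\ge2$. Their main theorem gives the rate $\delta^\beta$ for the volume of the symmetric difference when $O(\delta^{\beta-d})$ cells meet the interface, where $\beta\le1$. This yields the rate $\delta$ for convex sets and for Lipschitz graphs, however smooth. Their rate for $\vartheta_\pm$ is $\delta^{\beta/2}$, and it improves to $\delta^{d/2+1}$ when $D$ is a union of cells. They discuss optimality by analogy with image reconstruction on a regular design [12], where $\delta$ is indeed a barrier.

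The analogy fails for smooth interfaces. Diffusion carries the influence of the interface into the neighbouring cells, and each cell is observed for $\delta^{-2}$ of its relaxation times. We obtain the following rates. The classes in the first three rows are defined in Section 2.1, and the lower bounds assume a $C^4$ kernel.

| Class of sets | Rate in [17] | New upper bound | New lower bound |
|---|---|---|---|
| $\beta$-Hölder graphs, $1\le\beta<2$ | $\delta$ | $\delta^\beta$ | $\delta^\beta(\log\delta^{-1})^{-14}$ |
| $\beta$-Hölder graphs, $\beta\ge2$ | $\delta$ | $\delta^{\beta(d+3)/(2\beta+d-1)}$ | $\delta^{\beta(d+3)/(2\beta+d-1)}$ |
| convex bodies | $\delta$ | $\delta^2$ | $\delta^2$ |
| $O(\delta^{\beta-d})$ boundary cells, $\beta\le1$ | $\delta^\beta$ | – | $\delta^\beta$ |

The last row shows that the main theorem of [17] cannot be improved under its own hypothesis. We therefore replace the cell count by a higher-order measure of boundary complexity, and all the upper bounds follow from one result, Theorem 3.10. For Lipschitz interfaces, Theorem 3.3 also solves the problem, posed in [17], of reaching the rate $\delta^{d/2+1}$ for $\vartheta_\pm$ without grid alignment. This rate is minimax for a constant diffusivity [2].

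Our method passes each local measurement through a high-pass filter in time. The energy of the output estimates a diagonal entry of the resolvent of $-\nabla\cdot\vartheta\nabla$. This entry is monotone in $\vartheta$ and exponentially localized. The main point is that it reacts to first order to a displacement of a nearby Lipschitz interface. This holds for every kernel, even if the interface misses the support of the kernel. We then fit $D$ to block sums of the energies.

Several ingredients come from elsewhere.

- Subcell recovery of shapes by best fit is studied in [4, 5] for cell averages, which depend linearly on $\mathbf 1_D$.
- Lemma 3.5 is the monotonicity inequality of impedance tomography [9, 10], and Lemma 3.6 is the Combes–Thomas estimate [6].
- Lemma 3.7 is a Rellich-type estimate in the spirit of [8]. We prove it with translations, following Savaré [16].
- Gaussian lower bounds for SPDEs appear in [2, 14]. Here the domain of the generator moves with the interface, and we work with quadratic forms instead.
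- Lemma 3.13 adapts Mandache's entropy argument [13] and the iterated Caccioppoli inequality of [3]; see also [11].

**Outline.** Section 2 describes the model. Section 3 contains the estimator and the general upper and lower bounds, and Section 4 applies them to graphs and convex bodies. Section 5 lists what remains open. Section 6 contains the technical proofs.

**Notation.** We write $n=\delta^{-1}\in\mathbb N$ and $[n]=\{1,\dots,n\}$. Lebesgue measure is $|\cdot|$ and $B(x,\rho)$ is a Euclidean ball. The $L^2$ norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_S$ is the norm of $L^2(S)$. The constants $c,C$ and those hidden in $\lesssim$ depend only on $d,T,K,\Theta_\pm$ and the parameters of the class of sets. Throughout, $\delta$ is small in terms of these quantities.

## 2 Setup

### 2.1 The SPDE model

We study (1.1) on $[0,T]$, with $d\ge2$, Dirichlet boundary conditions and $X(0)=0$. The set $D$ is relatively open in $[0,1]^d$ with relative boundary $\Gamma$. Put $D_+=D$ and $D_-=[0,1]^d\setminus D$. As in [17], $\vartheta_\pm\in\Theta_\pm$ for known disjoint compact sets $\Theta_\pm\subset[\underline\vartheta,\overline\vartheta]\subset(0,\infty)$.

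Fix $\kappa\in(0,1/5]$ and $L_0\ge1$. Our two examples are those of [17], with a margin $\kappa$.

**Model A: Graph representation.** For $\beta\ge1$, the class $\mathcal H(\beta)$ consists of the sets $\{(y,z)\in[0,1]^d:z>\tau(y)\}$ with $\tau:[0,1]^{d-1}\to[\kappa,1-\kappa]$. The derivatives of $\tau$ up to order $m=\lceil\beta\rceil-1$ are bounded by $L_0$, and those of order $m$ are $(\beta-m)$-Hölder with constant $L_0$.

**Model B: Convex set.** The class $\mathcal K$ consists of the open convex subsets of $[\kappa,1-\kappa]^d$ that contain a ball of radius $\kappa$.

### 2.2 Characterization of the solution

Let $A=A_\vartheta$ be the positive self-adjoint operator of the form $\int\vartheta\nabla u\cdot\nabla v$ on $H_0^1(\Lambda)$. The solution is the Gaussian process

$$\langle X(t),g\rangle=\int_0^t\langle e^{-(t-s)A}g,dW(s)\rangle,\qquad g\in L^2(\Lambda).$$

The following facts hold uniformly over measurable $\vartheta$ bounded above and away from zero [7]. The eigenvalues of $A$ satisfy $\lambda_k\gtrsim k^{2/d}$, and

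$$\|e^{-tA}\|_{L^\infty\to L^\infty}\le1,\qquad \|e^{-tA}\|_{L^1\to L^2}=\|e^{-tA}\|_{L^2\to L^\infty}\lesssim t^{-d/4}. \tag{2.1}$$

We treat the faces of the cube by reflection. Let $\pi:\mathbb R^d\to[0,1]^d$ be the folding map $\pi(x)_i=\operatorname{dist}(x_i,2\mathbb Z)$, which is 1-Lipschitz, and put $D^\sharp=\pi^{-1}(D)$. If $Au=f$, then the extensions of $u$ and $f$ that are odd and 2-periodic in each variable solve $-\nabla\cdot(\vartheta\circ\pi)\nabla u=f$ weakly on $\mathbb R^d$. We use the same letters for the extensions.

### 2.3 Local measurements

For $\alpha\in[n]^d$, the *tile* $\mathrm{Sq}(\alpha)$ is the closed cube with side $\delta$ and centre $x_\alpha=\delta(\alpha-\frac12\mathbf 1)$. Let $K\in H^2(\mathbb R^d)$ have support in $[-\frac12,\frac12]^d$ and $\|K\|=1$. The functions $K_\alpha=\delta^{-d/2}K((\cdot-x_\alpha)/\delta)$ are orthonormal. We observe

$$X_\alpha(t)=\langle X(t),K_\alpha\rangle,\qquad X^\Delta_\alpha(t)=\langle X(t),\Delta K_\alpha\rangle,\qquad \alpha\in[n]^d,\ t\in[0,T],$$

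and denote the law of these data by $\mathbb P_\vartheta$. Each $X_\alpha$ is a semimartingale [17, Proposition 3.2].

A tile is *pure of type $\pm$* if its interior lies in $D_\pm$. In that case $AK_\alpha=-\vartheta_\pm\Delta K_\alpha$, and

$$dX_\alpha=\vartheta_\pm X_\alpha^\Delta\,dt+dW_\alpha, \tag{2.2}$$

where the $W_\alpha=\langle W,K_\alpha\rangle$ are independent Brownian motions.

## 3 Estimation strategy and main results

Counting boundary tiles measures the error of a piecewise constant approximation of the interface. We measure the error of a piecewise polynomial approximation instead.

**Definition 3.1.** Let $\beta,L\ge1$. In some Euclidean coordinates $(y,z)\in\mathbb R^{d-1}\times\mathbb R$, consider a box $Z=Y\times(0,H)$ with $Y=(-2r,2r)^{d-1}$ and $r,H\in[1/L,L]$. Its *core* is $[-r,r]^{d-1}\times(0,H)$.

The box is a *chart* of $D$ if $D^\sharp\cap Z=\{(y,z)\in Z:z>\tau(y)\}$ for an $L$-Lipschitz function $\tau:Y\to[1/L,H-1/L]$ satisfying

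$$\sum_{Q\in\mathcal Q_\ell}\ell^{d-1}\inf_p\sup_Q|\tau-p|\le L\ell^\beta\qquad\text{for all }\ell=4r2^{-k},\ k\ge0. \tag{3.1}$$

Here $\mathcal Q_\ell$ is the partition of $Y$ into cubes of side $\ell$, and $p$ ranges over polynomials of degree less than $\beta$.

A class $\mathcal D$ of sets with nonempty boundary is *$(\beta,L)$-regular* if the following holds. Any $D,D'\in\mathcal D$ with $|D\triangle D'|\le1/L$, including $D=D'$, have a family of at most $L$ common charts whose cores cover the boundary $\Gamma$ of $D$.

We show in Section 4 that $\mathcal H(\beta)$ is regular with exponent $\beta$, and that $\mathcal K$ is regular with exponent $2$.

### 3.1 Estimator and convergence rates

Fix a $(\beta,L)$-regular class $\mathcal D$ that contains the true set $D$.

We first label the tiles, using only a short initial time interval. Put $J_\alpha(I)=\int_IX^\Delta_\alpha(t)^2dt$. Give $\alpha$ the label $+$ if

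$$\frac{T\|\nabla K\|^2}{2\delta J_\alpha([0,\delta T])}$$

is closer to $\Theta_+$ than to $\Theta_-$, and the label $-$ otherwise. A set is *compatible* if each of its pure tiles is labelled by its type. Let $\mathcal N$ be the set of $\alpha$ for which both labels occur among the $\alpha'$ with $|\alpha'-\alpha|\le(2L+3)\sqrt d$.

Let $\mathcal G$ be the event that

$$\left|\frac{2\vartheta_\pm\delta^2J_\alpha(I)}{|I|\,\|\nabla K\|^2}-1\right|\le\delta^{1/4}$$

for all pure tiles of type $\pm$ and both intervals $I=[0,\delta T]$ and $I=[\delta T,T]$.

**Lemma 3.2.**

1. We have $\mathbb P(\mathcal G^c)\lesssim\delta^{d+2}$, and $D$ is compatible on $\mathcal G$.
2. If a set in $\mathcal D$ is compatible, then $\mathcal N$ contains all its tiles that are not pure. Moreover, every $x_\alpha$ with $\alpha\in\mathcal N$ is within distance $C\delta$ of its boundary.

The interface is covered by $L$ Lipschitz graphs. So, whenever $D$ is compatible, $\mathcal N$ lies in a deterministic set of $O(\delta^{1-d})$ indices.

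Let $\mathcal J_\pm$ consist of the indices outside $\mathcal N$ with label $\pm$. On these tiles we use the likelihood estimator of [1, 17]:

$$\hat\vartheta_\pm=\frac{\sum_{\alpha\in\mathcal J_\pm}\int_{\delta T}^TX^\Delta_\alpha\,dX_\alpha}{\sum_{\alpha\in\mathcal J_\pm}J_\alpha([\delta T,T])}.$$

We set $0/0=0$ and clip the result to $[\underline\vartheta/2,2\overline\vartheta]$.

**Theorem 3.3.** Uniformly in $D\in\mathcal D$ and $\vartheta_\pm\in\Theta_\pm$, we have $\mathbb E|\hat\vartheta_\pm-\vartheta_\pm|^2\lesssim\delta^{d+2}$. For fixed $D$ and $\vartheta_\pm$,

$$\delta^{-(d/2+1)}(\hat\vartheta_\pm-\vartheta_\pm)\xrightarrow{d}N\Big(0,\frac{2\vartheta_\pm}{T\|\nabla K\|^2|D_\pm|}\Big).$$

*Proof.* The existence of a chart gives $|D_\pm|\gtrsim1$. Let $M_\pm$ be the sum of $\mathbf 1_{\{\alpha\in\mathcal J_\pm\}}\int_{\delta T}^TX_\alpha^\Delta\,dW_\alpha$ over the pure tiles of type $\pm$. The labels are known at time $\delta T$. Hence $M_\pm$ is the terminal value of a continuous martingale, and $\mathbb EM_\pm^2\lesssim\delta^{-d-2}$ by (6.1) below.

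On $\mathcal G$, the tiles in $\mathcal J_\pm$ are pure of type $\pm$ and have total volume $|D_\pm|+O(\delta)$. By (2.2), the error before clipping is then $M_\pm/\langle M_\pm\rangle$, where the quadratic variation satisfies

$$\delta^{d+2}\langle M_\pm\rangle=\frac{T\|\nabla K\|^2|D_\pm|}{2\vartheta_\pm}\big(1+O(\delta^{1/4})\big).$$

Both claims follow from Lemma 3.2(1) and the martingale central limit theorem. ∎

To locate the interface within the tiles, we define filtered measurements and their energies by

$$X_\alpha^\mu(t)=X_\alpha(t)-\mu\int_0^te^{-\mu(t-s)}X_\alpha(s)\,ds,\qquad \hat F_\alpha=\frac4T\int_{\delta^{-2}}^{2\delta^{-2}}\!\int_{T/2}^TX^\mu_\alpha(t)^2\,dt\,d\mu.$$

The statistic $\hat F_\alpha$ estimates

$$F_\alpha(\vartheta)=F_\alpha(\vartheta_\pm,D)=\int_{\delta^{-2}}^{2\delta^{-2}}\langle K_\alpha,(A_\vartheta+\mu)^{-1}K_\alpha\rangle\,d\mu.$$

**Proposition 3.4.** We have $\hat F_\alpha=F_\alpha(\vartheta)+\xi_\alpha+\varrho_\alpha$ with $\mathbb E|\varrho_\alpha|\lesssim\delta^{d/2+1}$. The vector $\xi$ is centred and independent of the labels. For every deterministic $\mathcal S\subset[n]^d$,

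$$\operatorname{Var}\Big(\sum_{\alpha\in\mathcal S}\xi_\alpha\Big)\lesssim\delta^2\,\#\mathcal S.$$

Now put

$$\gamma=\min\Big\{1,\frac{d+3}{2\beta+d-1}\Big\},\qquad b=\delta\lceil\delta^{\gamma-1}\rceil\asymp\delta^\gamma.$$

Partition $[n]^d$ into blocks $\mathcal I$ with $b/\delta$ consecutive indices in each direction, the last ones possibly shorter. Define the seminorm

$$[v]_b=\delta^d\sum_{\mathcal I}\Big|\sum_{\alpha\in\mathcal I\cap\mathcal N}v_\alpha\Big|.$$

Our estimator $\hat D$ minimizes

$$D'\longmapsto[\hat F-F(\hat\vartheta_\pm,D')]_b \tag{3.2}$$

over the compatible $D'\in\mathcal D$, up to an error $\delta^{d+2}$. If no member of $\mathcal D$ is compatible, $\hat D$ is a fixed member. By Lemma 3.5 below, the maps $\vartheta_\pm\mapsto F(\vartheta_\pm,D')$ are bounded and equi-Lipschitz. A finite net for each pattern of pure tiles therefore suffices for the search, and $\hat D$ can be chosen measurably.

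The analysis of $F$ rests on the measures

$$\nu_\alpha(S)=\int_{\delta^{-2}}^{2\delta^{-2}}\big\|\nabla(A_\vartheta+\mu)^{-1}K_\alpha\big\|_S^2\,d\mu,\qquad S\subset\mathbb R^d,$$

which satisfy $\nu_\alpha(\Lambda)\lesssim1$. We need four lemmas.

**Lemma 3.5.** For diffusivities $\vartheta,\vartheta'$ with values in $[\underline\vartheta/2,2\overline\vartheta]$,

$$\int_\Lambda\frac{\vartheta}{\vartheta'}(\vartheta'-\vartheta)\,d\nu_\alpha\le F_\alpha(\vartheta)-F_\alpha(\vartheta')\le\int_\Lambda(\vartheta'-\vartheta)\,d\nu_\alpha.$$

In particular, $|F_\alpha(\vartheta)-F_\alpha(\vartheta')|\lesssim\|\vartheta-\vartheta'\|_\infty$.

**Lemma 3.6.** Let $\mu\in\mathbb C\setminus\{0\}$ with $\operatorname{Re}\mu\ge0$. Let $g$ vanish outside $S\subset[0,1]^d$, and put $u=(A+\mu)^{-1}g$. With $\phi=c|\mu|^{1/2}\operatorname{dist}(\cdot,S)$,

$$|\mu|\,\|e^\phi u\|+|\mu|^{1/2}\|e^\phi\nabla u\|\lesssim\|g\|.$$

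**Lemma 3.7.** Let $B'=B(x,4\rho)$ lie in a chart of $D$. Let $u\in H^1(B';\mathbb C)$ solve $-\nabla\cdot\vartheta\nabla u=f\in L^2(B')$. For $0<s\le\rho$,

$$\int_{B(x,\rho)\cap\{|z-\tau(y)|\le s\}}|\nabla u|^2\lesssim s\big(\|f\|_{B'}\|\nabla u\|_{B'}+\rho^{-1}\|\nabla u\|_{B'}^2\big).$$

The next lemma is the matching lower bound. It is the source of the resolution below $\delta$.

**Lemma 3.8.** For every $C_1$ there are $r_1,c>0$ such that the following holds for small $\delta$. Let $B(x_\alpha,1/(2L))$ lie in a chart of $D$ in which $x_\alpha=(y_\alpha,z_\alpha)$ and $|z_\alpha-\tau(y_\alpha)|\le C_1\delta$. Then, for $0<s\le\delta$ and either sign,

$$\nu_\alpha\big(\{|y-y_\alpha|<r_1\delta,\ 0<\pm(z-\tau(y))<s\}\big)\ge cs/\delta.$$

These lemmas give a deterministic stability inequality.

**Proposition 3.9.** If $D,D'\in\mathcal D$ are both compatible, then

$$|D\triangle D'|\lesssim[F(\vartheta_\pm,D)-F(\vartheta_\pm,D')]_b+b^\beta.$$

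*Proof.* Put $E=D\triangle D'$ and $v_\alpha=\operatorname{sign}(\vartheta_--\vartheta_+)\,(F_\alpha(\vartheta_\pm,D)-F_\alpha(\vartheta_\pm,D'))$. Since $\Theta_+$ and $\Theta_-$ are separated, Lemma 3.5 gives

$$c\,\nu_\alpha(D\setminus D')-C\nu_\alpha(D'\setminus D)\le v_\alpha\le C\nu_\alpha(D\setminus D')-c\,\nu_\alpha(D'\setminus D). \tag{3.3}$$

*Step 1: charts.* Tiles outside $\mathcal N$ are pure and of the same type for both sets. Hence $|E|=\sum_{\alpha\in\mathcal N}|E\cap\mathrm{Sq}(\alpha)|\lesssim\delta$, and common charts exist. In each of them, the difference $h=\tau'-\tau$ of the two graphs satisfies

$$\|h\|_{L^1(Y)}\lesssim|E|,\qquad\|h\|_\infty\lesssim\delta.$$

If the second bound failed, the region between the two Lipschitz graphs would contain a grid cube. Its image under $\pi$ would be a pure tile of opposite types for $D$ and $D'$, contradicting compatibility.

To each block that meets $\mathcal N$, assign a chart whose core contains a point of $\Gamma$ within distance $O(b)$ of the block. Every $\alpha\in\mathcal N$ then satisfies the hypotheses of Lemma 3.8 in the chart of its block. In that chart, and for a small $c>0$, put

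$$o_\alpha(\rho)=\sup_{y\in Y,\,|y-y_\alpha|\le\rho}|h(y)-h(y_\alpha)|,\qquad \varepsilon_\alpha=e^{-c/\delta}+\sum_{k\ge1}e^{-ck}o_\alpha(kb).$$

Note that $o_\alpha(Cb)\lesssim\varepsilon_\alpha$ for each fixed $C$.

*Step 2: one tile.* Suppose that $h(y_\alpha)\ge0$. Over $\{|y-y_\alpha|<r_1\delta\}$, the set $D^\sharp\setminus D'^\sharp$ contains the layer $0<z-\tau(y)<h(y_\alpha)-o_\alpha(r_1\delta)$. The map $\pi$ is at most $2^d$-to-one on this layer. Lemma 3.8 and $\|h\|_\infty\lesssim\delta$ therefore give

$$\delta\,\nu_\alpha(D\setminus D')\ge c\,h(y_\alpha)-C\varepsilon_\alpha.$$

Next let $|x_{\alpha'}-x_\alpha|\le1/(4L)$. On $(D'\setminus D)\cap\mathrm{Sq}(\alpha')$ we have

$$|z-\tau(y)|\le-h(y)\le s,\qquad\text{where } s=o_\alpha\big((|\alpha-\alpha'|+\sqrt d)\delta\big)\lesssim\delta.$$

Apply Lemma 3.7 on a ball of radius $C\delta$ around $x_{\alpha'}$, with $u=(A+\mu)^{-1}K_\alpha$ and $f=K_\alpha-\mu u$. By Lemma 3.6, $\|f\|_{B'}+\delta^{-1}\|\nabla u\|_{B'}\lesssim e^{-c|\alpha-\alpha'|}$. Integrating over $\mu$ gives

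$$\delta\,\nu_\alpha\big((D'\setminus D)\cap\mathrm{Sq}(\alpha')\big)\lesssim s\,e^{-c|\alpha-\alpha'|}.$$

The remaining tiles have total $\nu_\alpha$-mass $O(e^{-c/\delta})$, again by Lemma 3.6. Thus $\delta\,\nu_\alpha(D'\setminus D)\lesssim\varepsilon_\alpha$.

If $h(y_\alpha)\le0$, the roles of $D\setminus D'$ and $D'\setminus D$ are exchanged. In view of (3.3), we obtain

$$\pm h(y_\alpha)\ge0\quad\Longrightarrow\quad\pm\delta v_\alpha\ge c|h(y_\alpha)|-C\varepsilon_\alpha. \tag{3.4}$$

*Step 3: one block.* If the numbers $h(y_\alpha)$, $\alpha\in\mathcal I\cap\mathcal N$, all have the same sign, we sum (3.4). Otherwise each of them satisfies $|h(y_\alpha)|\le o_\alpha(\sqrt d\,b)\lesssim\varepsilon_\alpha$. In both cases, with sums over $\mathcal I\cap\mathcal N$,

$$\sum|h(y_\alpha)|\lesssim\delta\Big|\sum v_\alpha\Big|+\sum\varepsilon_\alpha.$$

Since $|E\cap\mathrm{Sq}(\alpha)|\lesssim\delta^{d-1}(|h(y_\alpha)|+\varepsilon_\alpha)$, it follows that

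$$|E|\lesssim[v]_b+\delta^{d-1}\sum_{\alpha\in\mathcal N}\varepsilon_\alpha. \tag{3.5}$$

*Step 4: absorbing the oscillations.* Fix a chart and put $\Omega(\rho)=\int_Y\operatorname{osc}_{Y\cap B(y,\rho)}h\,dy$. The points $x_\alpha$, $\alpha\in\mathcal N$, assigned to this chart lie within $O(\delta)$ of the graph. So the balls $B(y_\alpha,\delta)$ have bounded overlap, and $\delta^{d-1}\sum_\alpha o_\alpha(\rho)\lesssim\Omega(2\rho)$ for $\rho\ge\delta$.

By (3.1), we can write $h=\sum_{Q\in\mathcal Q_\ell}(p_Q+r_Q)\mathbf 1_Q$. Here the $p_Q$ are polynomials of degree less than $\beta$, and $\sum_Q\ell^{d-1}\sup_Q|r_Q|\lesssim\ell^\beta$. Oscillation is subadditive, so we may treat the terms separately. The term $r_Q\mathbf 1_Q$ contributes at most $2(\ell+2\rho)^{d-1}\sup_Q|r_Q|$ to $\Omega(\rho)$. Equivalence of norms on polynomials gives

$$\ell\sup_Q|\nabla p_Q|\lesssim\sup_Q|p_Q|\lesssim\ell^{1-d}\|p_Q\|_{L^1(Q)}.$$

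Distinguishing whether or not $y$ is within $\rho$ of $\partial Q$, we see that $p_Q\mathbf 1_Q$ contributes at most $C(\rho/\ell)(1+\rho/\ell)^{d-2}\|p_Q\|_{L^1(Q)}$. Hence

$$\Omega(\rho)\lesssim(1+\rho/\ell)^{d-1}\big((\rho/\ell)\|h\|_{L^1(Y)}+\ell^\beta\big).$$

Let $M\ge1$ be a constant, and in each chart take an admissible $\ell\in[Mb,2Mb]$. Insert the last bound into (3.5) with $\rho=2kb$. This gives

$$|E|\le C\big([v]_b+M^{-1}|E|+(Mb)^\beta+e^{-c/\delta}\big),$$

with $C$ independent of $M$. Choosing $M=2C$ finishes the proof. ∎

We can now prove the main result.

**Theorem 3.10.** Let $\mathcal D$ be $(\beta,L)$-regular, and let $K$ be any kernel as in Section 2.3. Then

$$\sup_{D\in\mathcal D,\ \vartheta_\pm\in\Theta_\pm}\mathbb E|\hat D\triangle D|\lesssim\begin{cases}\delta^\beta,&1\le\beta\le2,\\[2pt] \delta^{\beta(d+3)/(2\beta+d-1)},&\beta\ge2.\end{cases}$$

*Proof.* Let $\mathcal G_0\supset\mathcal G$ be the event that $D$ is compatible. It depends only on the labels. On $\mathcal G_0$ we have $[v]_b\lesssim\delta\max_\alpha|v_\alpha|$ for every $v$. Proposition 3.9, the definition (3.2) and the Lipschitz bound in Lemma 3.5 then give

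$$|\hat D\triangle D|\lesssim b^\beta+[\xi]_b+[\varrho]_b+\delta\max_\pm|\hat\vartheta_\pm-\vartheta_\pm|+\delta^{d+2}.$$

The third and fourth terms have expectation $O(\delta^{d/2+2})$ on $\mathcal G_0$, by Proposition 3.4 and Theorem 3.3.

On $\mathcal G_0$, the set $\mathcal N$ has $O(\delta^{1-d})$ elements and meets $O(b^{1-d})$ blocks. Conditioning on the labels and using the Cauchy–Schwarz inequality, we get

$$\mathbb E\big([\xi]_b\mid\text{labels}\big)\lesssim\delta^{d+1}\sum_{\mathcal I}\sqrt{\#(\mathcal I\cap\mathcal N)}\lesssim\delta^{(d+3)/2}b^{-(d-1)/2}.$$

Since $\mathbb P(\mathcal G_0^c)\lesssim\delta^{d+2}$, we conclude that

$$\mathbb E|\hat D\triangle D|\lesssim b^\beta+\delta^{(d+3)/2}b^{-(d-1)/2}\lesssim\delta^{\beta\gamma}.\qquad∎$$

### 3.2 Lower bounds

In this subsection $K\in C^4(\mathbb R^d)$, and the values $\vartheta_\pm\in\Theta_\pm$ are fixed. There are two obstructions to faster estimation. The first is that a thin displacement of the interface is hidden by the noise.

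**Lemma 3.11.** Fix $\rho>0$ and a regular class. There is $c_0>0$ such that the following holds for small $\delta$. Let $D,D'$ belong to the class and have a common chart $Z$ in which $\|\tau-\tau'\|_\infty\le s$. Suppose that $D\triangle D'\subset B(x,b)$ and $B(x,4\rho)\subset Z\cap\Lambda$, where

$$s\le\delta\le b\le\rho,\qquad s^2b^{d-1}\le c_0\delta^{d+3}.$$

Then $\operatorname{TV}(\mathbb P_\vartheta,\mathbb P_{\vartheta'})\le1/2$.

**Remark 3.12.** For $b=\delta$ the threshold is $s\asymp\delta^2$. This explains the change of regime at $\beta=2$ in Theorem 3.10.

The second obstruction is that the data contain only polylogarithmically many bits about a single tile.

**Lemma 3.13.** Fix a tile that does not touch $\partial\Lambda$. Consider all measurable $\vartheta:\Lambda\to[\underline\vartheta,\overline\vartheta]$ that agree outside this tile with a given such function $\vartheta^*$. They can be partitioned into at most $\exp(C(\log\delta^{-1})^{2d+3})$ groups, so that $\operatorname{TV}(\mathbb P_\vartheta,\mathbb P_{\vartheta'})\le1/2$ within each group.

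A *hypercube of hypotheses* is a family $(D_\sigma)_{\sigma\in\{0,1\}^I}$ together with disjoint sets $(E_i)_{i\in I}$, such that changing $\sigma_i$ changes $D_\sigma$ exactly on $E_i$.

**Theorem 3.14.** There is a constant $C_0$ with the following property. Suppose that a hypercube of hypotheses satisfies one of these conditions:

- (a) Every pair of hypotheses differing in one coordinate satisfies the assumptions of Lemma 3.11.
- (b) The $E_i$ have equal volume, and each lies in a tile that does not touch $\partial\Lambda$. Every tile contains either none of them or at least $C_0(\log\delta^{-1})^{2d+3}$ of them.

Then every estimator $\tilde D$ satisfies $\max_\sigma\mathbb E_\sigma|\tilde D\triangle D_\sigma|\ge\frac1{32}\sum_i|E_i|$.

*Proof.* Let $\sigma$ be uniformly distributed. Define $\tilde\sigma_i$ as the value that agrees better with $\tilde D$ on $E_i$. Then

$$|\tilde D\triangle D_\sigma|\ge\tfrac12\sum_i|E_i|\mathbf 1_{\{\tilde\sigma_i\ne\sigma_i\}}.$$

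Under (a), conditioning on the other coordinates gives $\mathbb P(\tilde\sigma_i\ne\sigma_i)\ge1/4$. This is Assouad's argument.

Under (b), fix a tile that contains $m>0$ of the sets, and condition on the coordinates belonging to other tiles. Let $N$ be the number of errors among the $m$ remaining coordinates. Replace each law by a representative of its group in Lemma 3.13. This changes probabilities by at most $1/2$. By Hoeffding's inequality, a Hamming ball of radius $m/4$ contains at most a fraction $e^{-m/8}$ of $\{0,1\}^m$. Summing over the groups gives

$$\mathbb P(N\le m/4)\le\tfrac12+\exp\big(C(\log\delta^{-1})^{2d+3}-m/8\big)\le\tfrac34$$

for large $C_0$. So $\mathbb EN\ge m/16$, and we sum over the tiles. ∎

**Corollary 3.15.** Let $\beta\in(0,1]$ and $c>0$. Consider the open sets whose boundary meets the interiors of at most $c\delta^{\beta-d}$ tiles. The minimax risk over this class is at least of order $\delta^\beta$.

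*Proof.* Choose $\lfloor c\delta^{\beta-d}\rfloor$ tiles that do not touch $\partial\Lambda$. Divide each into sufficiently many congruent open cubes $E_i$. Apply Theorem 3.14(b) to $D_\sigma=\bigcup_{\sigma_i=1}E_i$. ∎

## 4 Results for specific models

Write $\mathcal R_\delta(\mathcal D)=\inf_{\tilde D}\sup_{D\in\mathcal D,\,\vartheta_\pm\in\Theta_\pm}\mathbb E|\tilde D\triangle D|$ for the minimax risk.

### 4.1 Estimation of change interfaces with graph representation

In Model A the estimator $\hat D$ is the epigraph of a function $\hat\tau$, and $|\hat D\triangle D|=\|\hat\tau-\tau\|_{L^1}$.

**Proposition 4.1.** The class $\mathcal H(\beta)$ is $(\beta,L)$-regular for some $L$, so Theorems 3.3 and 3.10 apply. If $K\in C^4$, then

$$\begin{aligned}\delta^\beta(\log\delta^{-1})^{-14}\lesssim\mathcal R_\delta(\mathcal H(\beta))&\lesssim\delta^\beta&&\text{for }1\le\beta<2,\\ \mathcal R_\delta(\mathcal H(\beta))&\asymp\delta^{\beta(d+3)/(2\beta+d-1)}&&\text{for }\beta\ge2.\end{aligned}$$

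*Proof.* The box $(-2,2)^{d-1}\times(0,1)$ serves as a chart for the whole class. Indeed, the reflected function $\tau$ is Lipschitz. Each cube of $\mathcal Q_\ell$ with $\ell\le1$ lies in one reflected copy of $[0,1]^{d-1}$, so Taylor's theorem gives (3.1). For $\ell\in\{2,4\}$, (3.1) follows from boundedness.

For the lower bounds, fix a nonzero $\psi\in C_c^\infty((0,1)^{d-1})$ with $0\le\psi\le1$. Put

$$\tau_\sigma(y)=\delta\lfloor n/2\rfloor+\epsilon a^\beta\sum_i\sigma_i\psi\big((y-y_i)/a\big),$$

where the cubes $y_i+(0,a)^{d-1}$ are disjoint and fill a fixed proportion of $[\frac14,\frac34]^{d-1}$. For a small constant $\epsilon$, this is a hypercube of hypotheses in $\mathcal H(\beta)$ with $\sum_i|E_i|\asymp a^\beta$.

If $\beta\ge2$, take $a=\delta^{(d+3)/(2\beta+d-1)}\ge\delta$. Condition (a) of Theorem 3.14 holds with $s=\epsilon a^\beta$ and $b=\sqrt d\,a$, because $s^2b^{d-1}\lesssim\epsilon^2\delta^{d+3}$.

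If $\beta<2$, take $a=\delta/M$, where $M$ is the least integer with $M^{d-1}\ge C_0(\log\delta^{-1})^{2d+3}$. Let the cubes subdivide those cells of the $\delta$-grid that lie in $[\frac14,\frac34]^{d-1}$. Then condition (b) holds. It remains to note that $\beta(2d+3)/(d-1)\le14$. ∎

### 4.2 Estimation of convex sets

**Proposition 4.2.** The class $\mathcal K$ is $(2,L)$-regular for some $L$. Hence Theorem 3.3 applies, and the convex estimator $\hat D$ satisfies $\mathbb E|\hat D\triangle D|\lesssim\delta^2$. If $K\in C^4$, then $\mathcal R_\delta(\mathcal K)\asymp\delta^2$.

*Proof.* Let $D,D'\in\mathcal K$ and $B(x_0,\kappa)\subset D$. If $|D\triangle D'|$ is small, then $B(x_0,\kappa/2)\subset D'$. Otherwise a separating hyperplane would cut a cap of fixed volume from $D$.

Given $x^*\in\Gamma$, choose coordinates with $x^*=(0,\kappa/2)$ and $x_0=(0,H)$, where $H>\kappa/2$. The lower boundary functions $\tau,\tau'$ of $D,D'$ are convex on $\{|y|<\kappa/2\}$, with oscillation at most $\sqrt d$. On $\{|y|\le\kappa/4\}$ they are therefore uniformly Lipschitz, and they are at most $H-\kappa/4$ there.

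For a small $r=r(d,\kappa)$, the box $Z$ lies in $\Lambda$ and $\tau\ge\kappa/4$ on $Y$. Since $\|\tau-\tau'\|_{L^1(Y)}\le|D\triangle D'|$ is small, we also have $\tau'\ge\kappa/8$ on $Y$. Each core contains a ball of fixed radius around $x^*$, so a bounded number of cores cover $\Gamma$.

To check (3.1), extend $\tau$ to a convex Lipschitz function on $\mathbb R^{d-1}$. Let $p$ be a supporting affine function at the centre $y_Q$ of $Q\in\mathcal Q_\ell$. The cube $Q$ lies in the convex hull of the points $y_Q\pm d\ell e_i$. Hence

$$\sup_Q|\tau-p|\le\sum_{i=1}^{d-1}\big(\tau(y_Q+d\ell e_i)-2\tau(y_Q)+\tau(y_Q-d\ell e_i)\big).$$

Along a row of cubes in direction $e_i$, the $i$-th term telescopes to $O(\ell)$. There are $O(\ell^{2-d})$ rows, which gives (3.1) with $\beta=2$. The same argument applies to $\tau'$.

For the lower bound, start from the ball of radius $1/4$ centred in $\Lambda$. Near its lowest point, add $\epsilon\delta^2\sum_i\sigma_i\psi((y-y_i)/\delta)$ to its lower boundary function, using $\asymp\delta^{1-d}$ disjoint bumps. The Hessian changes by $O(\epsilon)$, so the sets stay in $\mathcal K$ for small $\epsilon$. Theorem 3.14(a) applies with $s=\epsilon\delta^2$ and $b\asymp\delta$, and $\sum_i|E_i|\asymp\delta^2$. ∎

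## 5 Conclusion and outlook

Local measurements on a regular grid allow one to exploit every order of smoothness of the interface, with no randomization of the design. For convex bodies the minimax rate is the square of the grid resolution, in every dimension $d\ge2$.

Some questions remain. For $1\le\beta<2$ our bounds differ by a logarithmic factor. The upper bounds, including the one for $\vartheta_\pm$, need a Lipschitz interface and a jump bounded away from zero. Models A and B include a margin $\kappa$ that is not needed for the slower rates of [17]. Finally, the estimator requires knowledge of the class $\mathcal D$, and we have not addressed the cost of minimizing (3.2).

## 6 Remaining proofs

### 6.1 Proofs for Section 3.1

**Lemma 6.1.** Suppose that $\sup_{\lambda>0}\int_0^\infty|\varphi(t,\lambda)|\,dt\le a$, and that the processes $U_\alpha(t)=\int_0^t\langle\varphi(t-s,A)K_\alpha,dW(s)\rangle$ have bounded variance. Then, for deterministic $\mathcal S\subset[n]^d$ and an interval $I\subset[0,T]$, the variable $S=\sum_{\alpha\in\mathcal S}\int_IU_\alpha^2\,dt$ satisfies $\operatorname{Var}S\le2a^2\,\mathbb ES$.

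*Proof.* Let $\Sigma$ be the covariance operator of $(U_\alpha)_{\alpha\in\mathcal S}$ in $L^2(I;\mathbb R^{\mathcal S})$. For $f$ in this space, put $g(t)=\sum_\alpha f_\alpha(t)K_\alpha$, which has the same norm as $f$. The Itô isometry and Young's inequality in each eigenspace of $A$ give

$$\langle\Sigma f,f\rangle=\int_0^T\Big\|\int_{I\cap[s,T]}\varphi(t-s,A)g(t)\,dt\Big\|^2ds\le a^2\|f\|^2.$$

So $\operatorname{Var}S=2\operatorname{tr}\Sigma^2\le2a^2\operatorname{tr}\Sigma$. ∎

*Proof of Lemma 3.2.* (1) On a pure tile of type $\pm$, the process $X_\alpha^\Delta$ has the form in Lemma 6.1 with $\varphi=-\lambda e^{-\lambda t}/\vartheta_\pm$. Moreover $\mathbb EX_\alpha^\Delta(t)^2=\langle AK_\alpha,(1-e^{-2tA})K_\alpha\rangle/(2\vartheta_\pm^2)$. Hence

$$\mathbb EJ_\alpha(I)=\frac{|I|\,\|\nabla K\|^2}{2\vartheta_\pm\delta^2}+O(1),\qquad\operatorname{Var}J_\alpha(I)\lesssim\mathbb EJ_\alpha(I). \tag{6.1}$$

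Since $|I|\ge\delta T$, the relative deviation in the definition of $\mathcal G$ is $O(\delta^{1/2})$ in $L^2(\mathbb P)$. By hypercontractivity in the second Wiener chaos, it is $O(\delta^{1/2})$ in every $L^q(\mathbb P)$. Markov's inequality with $q=8d+8$ and a union bound give $\mathbb P(\mathcal G^c)\lesssim\delta^{d+2}$. On $\mathcal G$, the statistic that labels a pure tile equals $\vartheta_\pm+O(\delta^{1/4})$, so the label is correct.

(2) A tile $\mathrm{Sq}(\alpha)$ that is not pure contains a point $x^*\in\Gamma$. This point lies on the graph in the core of some chart. Move from $x^*$ up or down by $2(1+L)\sqrt d\,\delta$ in this chart. Grid cubes containing the two resulting points lie entirely above and entirely below the graph, respectively. Their images under $\pi$ are pure tiles of opposite types, with centres within $(2L+3)\sqrt d\,\delta$ of $x_\alpha$. So $\alpha\in\mathcal N$.

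Conversely, if $\operatorname{dist}(x_\alpha,\Gamma)>(2L+4)\sqrt d\,\delta$, then all tiles entering the definition of $\mathcal N$ at $\alpha$ are pure of the same type. So $\alpha\notin\mathcal N$. ∎

*Proof of Proposition 3.4.* By the stochastic Fubini theorem, $X^\mu_\alpha(t)=\int_0^t\langle\varphi_\mu(t-s,A)K_\alpha,dW(s)\rangle$, where

$$\varphi_\mu(t,\lambda)=\frac{\mu e^{-\mu t}-\lambda e^{-\lambda t}}{\mu-\lambda},\qquad\int_0^\infty\varphi_\mu(t,\lambda)^2dt=\frac1{2(\lambda+\mu)}.$$

The value at $\lambda=\mu$ is defined by continuity. We have

$$|\varphi_\mu(t,\lambda)|\le2e^{-\mu t/4}+2\mu^{-1}\lambda e^{-\lambda t}. \tag{6.2}$$

This is immediate for $\lambda\le\mu/2$. For $\lambda>\mu/2$, the mean value theorem gives $\varphi_\mu=(1-xt)e^{-xt}$ for some $x\ge\mu/2$, and (6.2) follows.

Let $\mu\asymp\delta^{-2}$. By (6.2), (2.1) and $\|K_\alpha\|_{L^1}^2\le\delta^d$,

$$\int_{T/4}^\infty\|\varphi_\mu(t,A)K_\alpha\|^2dt\lesssim e^{-\mu T/8}+\mu^{-2}\|e^{-TA/8}K_\alpha\|^2\lesssim\delta^{d+4}. \tag{6.3}$$

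Define $\bar X^\mu_\alpha$ and $\bar F_\alpha$ like $X_\alpha^\mu$ and $\hat F_\alpha$, with $\varphi_\mu\mathbf 1_{\{t\le T/4\}}$ in place of $\varphi_\mu$. Put $\xi_\alpha=\bar F_\alpha-\mathbb E\bar F_\alpha$. This vector depends only on the increments of $W$ after time $T/4$, so it is independent of the labels.

By (6.3), $|\mathbb E\bar F_\alpha-F_\alpha|\lesssim\delta^{d+2}$. Both filtered processes have variance $O(\delta^2)$, so (6.3) and the Cauchy–Schwarz inequality give

$$\mathbb E|\hat F_\alpha-\bar F_\alpha|\lesssim\delta^{-2}\cdot\delta\cdot\delta^{d/2+2}=\delta^{d/2+1}.$$

Finally, by (6.2), Lemma 6.1 applies with $a=10/\mu$. It bounds the variance of $\sum_{\alpha\in\mathcal S}\int_{T/2}^T(\bar X_\alpha^\mu)^2dt$ by $C\delta^6\#\mathcal S$. Minkowski's inequality for the integral over $\mu$ completes the proof. ∎

*Proof of Lemma 3.5.* Let $u=(A_\vartheta+\mu)^{-1}K_\alpha$ and $u'=(A_{\vartheta'}+\mu)^{-1}K_\alpha$. The variational principle gives

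$$\langle K_\alpha,u'\rangle\ge2\langle K_\alpha,u\rangle-\int\vartheta'|\nabla u|^2-\mu\|u\|^2=\langle K_\alpha,u\rangle-\int(\vartheta'-\vartheta)|\nabla u|^2.$$

In the other direction,

$$\langle K_\alpha,u'\rangle=\int(\vartheta\nabla u\cdot\nabla u'+\mu uu')\le\frac12\int\Big(\frac{\vartheta^2}{\vartheta'}|\nabla u|^2+\mu u^2\Big)+\frac12\langle K_\alpha,u'\rangle.$$

Hence $\langle K_\alpha,u-u'\rangle\ge\int(\vartheta-\vartheta^2/\vartheta')|\nabla u|^2$. Now integrate both inequalities over $\mu$. ∎

*Proof of Lemma 3.6.* Test the equation with $e^{2\phi}\bar u$. Since $\phi=0$ on $S$,

$$\int\vartheta e^{2\phi}|\nabla u|^2+\mu\|e^\phi u\|^2=\int g\bar u-2\int\vartheta e^{2\phi}\bar u\,\nabla u\cdot\nabla\phi.$$

The modulus of the left side is at least $2^{-1/2}(\underline\vartheta\|e^\phi\nabla u\|^2+|\mu|\|e^\phi u\|^2)$. For small $c$, this absorbs the last term on the right. Finally, $|\int g\bar u|\le\|g\|^2/|\mu|$. ∎

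*Proof of Lemma 3.7.* Let $e$ be the vertical unit vector of the chart, oriented so that $\vartheta$ is nondecreasing along it. Write $u_s=u(\cdot+se)$ and $\vartheta_s=\vartheta(\cdot+se)$. Let $0\le\zeta\le1$ be a cutoff that equals $1$ on $B(x,2\rho)$, vanishes outside $B(x,3\rho)$ and has $|\nabla\zeta|\le1/\rho$. Denote the right side of the claim by $\mathcal E$.

Test the equation with $\zeta\,\overline{(u-u_s)}$ and use $\|u-u_s\|_{B(x,3\rho)}\le s\|\nabla u\|_{B'}$. This gives $|\int\zeta\vartheta\nabla u\cdot\nabla\overline{(u-u_s)}|\lesssim\mathcal E$. Pointwise,

$$2\operatorname{Re}\,\vartheta\nabla u\cdot\nabla\overline{(u-u_s)}=\big(\vartheta|\nabla u|^2-\vartheta_s|\nabla u_s|^2\big)+\vartheta|\nabla u-\nabla u_s|^2+(\vartheta_s-\vartheta)|\nabla u_s|^2.$$

The integral of the first bracket against $\zeta$ equals $\int(\zeta-\zeta(\cdot-se))\vartheta|\nabla u|^2=O(\mathcal E)$. The other two terms are nonnegative. On $\{\vartheta_s\ne\vartheta\}$, their sum is at least $c(|\nabla u|^2+|\nabla u_s|^2)$. Therefore

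$$\int_{B(x,2\rho)\cap\{\vartheta_s\ne\vartheta\}}\big(|\nabla u|^2+|\nabla u_s|^2\big)\lesssim\mathcal E.$$

The set $\{\vartheta_s\ne\vartheta\}$ is the layer of thickness $s$ on one side of the graph. Its translate by $se$ is the layer on the other side. ∎

*Proof of Lemma 3.8.* Suppose the claim fails. Then for each $j$ there is a counterexample with $r_1=j$, $c=1/j$ and $\delta_j\le j^{-2}$. After passing to a subsequence and reversing the vertical axis if necessary, the layer lies above the graph.

*Step 1: rescaling.* Use the axes of the chart, with origin $x_\alpha$ and unit length $\delta_j$. For $m\in[1,2]$, the function

$$U_j^m=\delta_j^{d/2-2}\big((A+m\delta_j^{-2})^{-1}K_\alpha\big)(x_\alpha+\delta_j\,\cdot)$$

solves $(m-\nabla\cdot\vartheta_j\nabla)U_j^m=K_j$, where $K_j$ is the rescaled odd extension of $K_\alpha$. The $U_j^m$ are uniformly bounded in $H^1$ of the ball of radius $1/(2L\delta_j)$. The rescaled graphs $\tau_j$ are $L$-Lipschitz with $|\tau_j(0)|\le C_1$. For some $s_j\in(0,1]$, the layers $S_j=\{|y|<j,\ 0<z-\tau_j(y)<s_j\}$ satisfy

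$$s_j^{-1}\int_1^2\|\nabla U_j^m\|^2_{S_j}\,dm\to0.$$

Along a subsequence, the axes, the two diffusivity values and $s_j$ converge, and $\tau_j\to\tau_\infty$ locally uniformly. We may also assume that each of the integers $\alpha_i$ and $n-\alpha_i$ is either constant or tends to infinity. Then $K_j\to K_\infty$ in $L^2_{\rm loc}$. The limit is a sum of between $1$ and $2^d$ signed isometric copies of $K$ with essentially disjoint supports. In particular, $K_\infty$ is nonzero and has compact support.

Along a further subsequence, for almost every $m$,

$$s_j^{-1}\|\nabla U_j^m\|^2_{S_j}\to0. \tag{6.4}$$

Fix such an $m$ and write $U_j=U_j^m$.

*Step 2: the values on the layer vanish too.* Put $v_j(y,t)=U_j(y,\tau_j(y)+s_jt)$ on $\{|y|<j\}\times(0,1)$. The Sobolev inequality on vertical segments of length one gives $\|v_j\|\lesssim1$, and (6.4) gives $\|\nabla v_j\|\to0$. So $(v_j)$ is precompact in $L^2_{\rm loc}$, and every limit is a constant that is square integrable on $\mathbb R^{d-1}\times(0,1)$. Since $d\ge2$, this constant is zero. Thus, for every fixed ball $B$,

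$$s_j^{-1}\|U_j\|^2_{S_j\cap B}\to0. \tag{6.5}$$

*Step 3: the two sides decouple.* Let $\zeta_j$ be either $\min\{1,(z-\tau_j(y))_+/s_j\}$ or one minus this function. Let $a_j$ be the value of $\vartheta_j$ on the side where $\zeta_j=1$. On any fixed ball and for large $j$, the product rule gives

$$(m-a_j\Delta)(\zeta_jU_j)=\zeta_jK_j-\vartheta_j\nabla U_j\cdot\nabla\zeta_j+\nabla\cdot\big(\zeta_j(\vartheta_j-a_j)\nabla U_j-a_jU_j\nabla\zeta_j\big).$$

Both $\nabla\zeta_j$ and $\zeta_j(\vartheta_j-a_j)$ vanish outside the layer. Also $|\nabla\zeta_j|\lesssim1/s_j$ and $|S_j\cap B|=O(s_j)$. By (6.4), (6.5) and the Cauchy–Schwarz inequality, all terms on the right except the first tend to zero as distributions.

Let $\zeta$ be the almost everywhere limit of $\zeta_j$, and let $a=\lim a_j$. Neither depends on $m$. A weak $L^2_{\rm loc}$ limit point $w\in L^2(\mathbb R^d)$ of $\zeta_jU_j$ satisfies

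$$(m-a\Delta)w=\zeta K_\infty\quad\text{on }\mathbb R^d.$$

Moreover, $w$ vanishes on one of the unbounded open sets $\{z<\tau_\infty(y)\}$ and $\{z>\tau_\infty(y)+1\}$.

*Step 4: contradiction.* Outside a ball containing the support of $K_\infty$, the function $w$ is real analytic. This exterior region is connected, so $w$ vanishes on it. We may therefore test the equation with $e^{\xi\cdot x}$, and we obtain

$$\int\zeta K_\infty\,e^{\xi\cdot x}\,dx=0\qquad\text{whenever }\xi\in\mathbb R^d\text{ and }a|\xi|^2=m.$$

This holds for almost every $m\in[1,2]$. The left side is an entire function of $\xi$, and it vanishes on an open subset of $\mathbb R^d$. Hence $\zeta K_\infty=0$. Adding the two choices of $\zeta$ gives $K_\infty=0$, a contradiction. ∎

### 6.2 Proofs for Section 3.2

Let $V$ be the complex span of all $K_\alpha$ and $\Delta K_\alpha$. Rescaling an orthonormal basis of $\operatorname{span}\{K,\Delta K\}$ to each tile gives a real orthonormal basis $(g_i)$ of $V$. The data are equivalent to the processes $\langle X,g_i\rangle$. Since $K\in C^4$, every $g\in V$ extends by zero to a $C^2$ function, and

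$$\delta\|\nabla g\|+\delta^2\|\nabla^2g\|+\delta^{d/2}\|g\|_\infty\lesssim\|g\|. \tag{6.6}$$

For $\omega>0$, put $R=(A+\mathrm i\omega)^{-1}$ and define the symmetric matrices

$$G_\omega=(\langle Rg_i,g_j\rangle)_{ij},\qquad\Sigma_\omega=(\langle(A^2+\omega^2)^{-1}g_i,g_j\rangle)_{ij}=-\omega^{-1}\operatorname{Im}G_\omega.$$

Apply Jensen's inequality to the convex function $\lambda\mapsto(\lambda+\omega)^{-2}$ and the spectral measure of $g$. With (6.6), this gives

$$\|g\|\lesssim(\omega+\delta^{-2})\|Rg\|\quad(g\in V),\qquad\text{that is,}\qquad\|\Sigma_\omega^{-1}\|_{\rm op}\lesssim(\omega+\delta^{-2})^2. \tag{6.7}$$

Primes refer to a second diffusivity $\vartheta'$. The weak formulations give

$$\langle(R'-R)g,f\rangle=\int(\vartheta-\vartheta')\,\nabla Rg\cdot\overline{\nabla R'^*f}. \tag{6.8}$$

Finally, put $\chi_\omega=\|\Sigma_\omega^{-1/2}(\Sigma'_\omega-\Sigma_\omega)\Sigma_\omega^{-1/2}\|_{\rm HS}$.

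**Lemma 6.2.** There is a constant $\omega_1>0$ such that, with $\omega_j=j\omega_1$, the bound $\sum_{j\ge1}\chi_{\omega_j}^2\le1/4$ implies $\operatorname{TV}(\mathbb P_\vartheta,\mathbb P_{\vartheta'})\le1/2$.

*Proof.* We use twice that $\operatorname{KL}(N(0,1+x)\,\|\,N(0,1))\le x^2/2$ for $|x|\le1/2$.

The coordinates $x_k$ of $X$ in an eigenbasis of $A$ are independent Ornstein–Uhlenbeck processes. Extend them to a time $T^*>T$, and condition each on $x_k(T^*)=0$. By the Markov property, this does not change the conditional law of the path on $[0,T]$ given $x_k(T)$. It multiplies the variance of $x_k(T)$ by $1-q_k^2$, where

$$q_k=\operatorname{corr}(x_k(T),x_k(T^*))\le e^{-\lambda_k(T^*-T)}.$$

So the Kullback–Leibler divergence of the pinned field from the original one on $[0,T]$ is at most $\frac12\sum_kq_k^4$. Since $\lambda_k\gtrsim k^{2/d}$, a large constant $T^*$ makes their total variation distance at most $1/8$, uniformly in $\vartheta$.

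The covariance of the pinned $x_k$ is the Dirichlet Green function of $-\partial_t^2+\lambda_k^2$ on $[0,T^*]$. Let $\omega_j=j\omega_1$ be the frequencies of the sine basis of this interval. The sine coefficients of the pinned measurements are then independent vectors with laws $N(0,\Sigma_{\omega_j})$. The divergence between the two pinned experiments is therefore at most $\frac12\sum_j\chi_{\omega_j}^2\le1/8$. By Pinsker's inequality, their total variation distance is at most $1/4$. The triangle inequality finishes the proof. ∎

*Proof of Lemma 3.11.* The set $E=D\triangle D'$ lies within vertical distance $s$ of both graphs. Lemma 3.7 on $B(x,\rho)$, together with $\|\nabla u\|\lesssim\|Au\|$, gives

$$\|\nabla u\|_E^2\lesssim s\|Au\|\,\|\nabla u\|\qquad\text{for }u\in\operatorname{dom}A. \tag{6.9}$$

The same holds for $A'$. Cover $E$ by $m\lesssim(b/\delta)^{d-1}$ balls $B_l$ of radius $\delta$ with centres in $E$, and write $kB_l$ for their concentric dilates. Lemma 3.7 also gives

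$$\|\nabla u\|^2_{E\cap B_l}\lesssim s\big(\delta\|Au\|^2_{4B_l}+\delta^{-1}\|\nabla u\|^2_{4B_l}\big). \tag{6.10}$$

By Lemma 6.2, it suffices to show that $\sum_j\chi_{\omega_j}^2\lesssim ms^2\delta^{-4}$, since $ms^2\delta^{-4}\lesssim c_0$.

*Low frequencies: $\omega\le\delta^{-2}$.* For $g\in V$, the function $u=Rg$ satisfies

$$u=e^{-\delta^2(A+\mathrm i\omega)}u+\int_0^{\delta^2}e^{-t(A+\mathrm i\omega)}g\,dt,\qquad Au=g-\mathrm i\omega u.$$

So (2.1), (6.6) and (6.7) give $\|u\|_\infty+\delta^2\|Au\|_\infty\lesssim\delta^{-d/2}\|u\|$.

Choose a real basis $(f_i)$ of $V$ such that the functions $u_i=Rf_i$ are orthonormal. Applying the last bound to their linear combinations yields

$$\sum_i\big(|u_i|^2+\delta^4|Au_i|^2\big)\lesssim\delta^{-d}\quad\text{almost everywhere}.$$

Caccioppoli's inequality reads $\|\nabla u\|^2_{4B_l}\lesssim\delta^{-2}\|u\|^2_{5B_l}+\delta^2\|Au\|^2_{5B_l}$. Combining these bounds with (6.10), we get

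$$\sum_i\|\nabla u_i\|_E^2\lesssim ms\delta^{-3}.$$

By (6.9) and spectral calculus, $\|\nabla R'^*f\|_E^2\lesssim s\omega^{-1/2}\|f\|^2$ for all $f\in L^2(\Lambda)$. So (6.8) gives

$$e_\omega^2:=\sum_i\|R'f_i-u_i\|^2\lesssim ms^2\delta^{-3}\omega^{-1/2},\qquad\text{and hence}\qquad\sum_{\omega_j\le\delta^{-2}}e_{\omega_j}^2\lesssim ms^2\delta^{-4}.$$

The number $\chi_\omega$ is the Hilbert–Schmidt distance between the Gram matrix of $(R'f_i)$ and the identity. Thus $\chi_\omega\le2e_\omega+e_\omega^2$. For small $c_0$, this is at most $3e_\omega$ at the frequencies $\omega_j$.

*High frequencies: $w=\delta^2\omega>1$.* Let $g\in V$ and $f\in L^2(\Lambda)$ have norm one, and put $v=R^*f$. Integration by parts on each side of $\Gamma$ gives

$$|\langle ARg,f\rangle|=\Big|\int\vartheta\nabla g\cdot\nabla\bar v\Big|\lesssim\|\Delta g\|\,\|v\|+\|\nabla g\|_{L^2(\Gamma)}\|v\|_{L^2(\Gamma)}.$$

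On a bounded number of Lipschitz graphs we have the trace inequality $\|v\|^2_{L^2(\Gamma)}\lesssim\|v\|\,\|\nabla v\|$. We apply it to $v$ and to $\nabla g$. Since $\|v\|\le\omega^{-1}$ and $\|\nabla v\|\lesssim\omega^{-1/2}$, we get

$$\|ARg\|\lesssim\delta^{-2}\omega^{-1}+\delta^{-3/2}\omega^{-3/4}\lesssim w^{-3/4}.$$

Also $\|\nabla Rg\|\lesssim\omega^{-1}\|A^{1/2}g\|\lesssim\delta/w$. So (6.9) gives

$$\|\nabla Rg\|_E^2\lesssim s\delta w^{-7/4}, \tag{6.11}$$

and the same bound holds with $R'^*$ in place of $R$.

Fix a ball $B_l$. If the tile of $g_i$ is at distance $k\delta\ge\delta$ from $4B_l$, then $ARg_i=-\mathrm i\omega Rg_i$ on $4B_l$. In that case (6.10) and Lemma 3.6 give $\|\nabla Rg_i\|^2_{E\cap B_l}\lesssim s\delta e^{-ck\sqrt w}$. For the $O(1)$ remaining indices $i$ we use (6.11). Summing over $i$ and $l$, we obtain

$$\sum_i\|\nabla Rg_i\|_E^2\lesssim ms\delta w^{-7/4}.$$

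Now (6.7), (6.8) and (6.11) give

$$\chi_\omega^2\lesssim\omega^2\|G'_\omega-G_\omega\|_{\rm HS}^2\lesssim\omega^2\sum_i\|\nabla Rg_i\|_E^2\sup_{g\in V,\,\|g\|=1}\|\nabla R'^*g\|_E^2\lesssim ms^2\delta^{-2}w^{-3/2}.$$

The sum over $\omega_j>\delta^{-2}$ is again $O(ms^2\delta^{-4})$. ∎

*Proof of Lemma 3.13.* Put $k=\lceil4(d+13)\log\delta^{-1}\rceil$. We write $R^\circ$ and $G^\circ_\omega$ for the objects belonging to $\vartheta^*$.

*Step 1: one frequency.* For $0\le i\le k$, let $Q_i$ be the given tile enlarged by $i\delta/k$ on every side. Divide $Q_k$ into cubes of side $\delta/(Mk)$, where $M$ is a large constant integer. Let $V_0$ consist of the $g\in V$ that vanish on $Q_k$ and for which $u=R^\circ g$ has mean zero on each small cube. Its codimension is $O(k^d)$.

For $g\in V_0$, the function $u$ solves $(A_{\vartheta^*}+\mathrm i\omega)u=0$ in $Q_k$. Caccioppoli's inequality holds uniformly in $\omega$, because the term containing $\mathrm i\omega$ drops out on taking real parts. Together with Poincaré's inequality on the small cubes, it gives

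$$\|\nabla u\|_{Q_i}\le\frac{Ck}\delta\|u\|_{Q_{i+1}}\le\frac{C'}M\|\nabla u\|_{Q_{i+1}}\le e^{-1}\|\nabla u\|_{Q_{i+1}}.$$

So $\|\nabla u\|_{Q_0}\lesssim e^{-k}\|g\|$.

Let $P_0$ be the matrix of the orthogonal projection onto $V_0$, and let $P_1=\mathrm{Id}-P_0$. By (6.8), $\|(G_\omega-G^\circ_\omega)P_0\|_{\rm op}\lesssim e^{-k}$ for every admissible $\vartheta$. Since $G_\omega-G^\circ_\omega$ is symmetric,

$$\big\|G_\omega-G_\omega^\circ-P_1^{\top}(G_\omega-G_\omega^\circ)P_1\big\|_{\rm op}\lesssim e^{-k}.$$

The compressed matrices form a bounded subset of a space of dimension $O(k^{2d})$ that does not depend on $\vartheta$. By a volume argument, the diffusivities split into at most $\exp(Ck^{2d+1})$ groups, within which $\|G_\omega-G'_\omega\|_{\rm op}\lesssim e^{-k}$.

*Step 2: all frequencies up to $e^{k/4}$.* The map $\omega\mapsto G_\omega$ is holomorphic on $\{\operatorname{Re}\omega>0\}$, with $\|G_\omega\|_{\rm op}\le1/\operatorname{Re}\omega$. Cover $[\omega_1,e^{k/4}]$ by $O(k)$ intervals $[a,2a]$ with $a\ge\omega_1$. The Bernstein ellipse with parameter $3$ around $[a,2a]$ lies in $\{\operatorname{Re}\omega\ge2a/3\}$. Interpolation at $k+1$ Chebyshev points therefore has error $O(3^{-k})$, and its Lebesgue constant is $O(k)$ [18, Theorems 8.2 and 15.2].

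Take the common refinement of the partitions from Step 1 at all $O(k^2)$ interpolation points. It has at most $\exp(Ck^{2d+3})$ groups. Within each group,

$$\|\Sigma_\omega-\Sigma'_\omega\|_{\rm op}\lesssim ke^{-k}/\omega\qquad\text{for }\omega_1\le\omega\le e^{k/4}.$$

*Step 3: conclusion.* We have $0\le\omega^{-2}-(\lambda^2+\omega^2)^{-1}\le\lambda\omega^{-3}$. With (6.6), this gives $\|\Sigma_\omega-\Sigma_\omega'\|_{\rm op}\lesssim\delta^{-2}\omega^{-3}$ for any two diffusivities. Moreover, (6.7) and $\dim V\le2\delta^{-d}$ give

$$\chi_\omega^2\lesssim\delta^{-d-8}\omega^4\|\Sigma_\omega-\Sigma'_\omega\|_{\rm op}^2\qquad\text{for }\omega\ge\omega_1.$$

Splitting the sum at $e^{k/4}$, we find that within a group

$$\sum_j\chi_{\omega_j}^2\lesssim\delta^{-d-8}k^2e^{-5k/4}+\delta^{-d-12}e^{-k/4}\lesssim\delta.$$

Lemma 6.2 completes the proof. ∎
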